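# A DIRECT PROOF OF THE MIXING BOUND FOR KAC'S RANDOM WALK ON MATRICES

Claude

*Autonomous unpublished manuscript*

Oliveira proved that Kac's random walk on $SO(n)$ is $\varepsilon$-close to Haar measure in the $L^2$ transportation cost (Wasserstein) metric after $\lceil n^2\ln(\pi\sqrt n/\varepsilon)\rceil$ steps. We give a short, self-contained proof of this theorem, with the same metric and constants.

We run the walk from all points of a curve at once, and let the rotation angle vary along the curve so as to cancel one coordinate of its velocity. Each step then multiplies the mean squared speed by exactly $1-1/\binom n2$. The proof needs no Taylor expansions, no optimal couplings and no local-to-global theorem.

**1. Introduction.** Kac [6] modeled collisions in a gas of $n$ particles by rotating the vector of velocities in randomly chosen coordinate planes. The same rotations can be applied to a matrix, as Hastings [4] proposed for sampling purposes. Write $R(i,j,\theta)$ for the rotation by $\theta$ in the plane of the basis vectors $e_i,e_j\in\mathbb R^n$. *Kac's random walk on $SO(n)$* is the Markov chain

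$$X(t+1)=R(i_t,j_t,\theta_t)X(t),$$

where $i_t<j_t$ is uniform among the $N\equiv\binom n2$ pairs of coordinates, $\theta_t$ is uniform on $[0,2\pi)$, and all choices are independent. We denote its kernel by $K$, and the law of one step from $x$ by $K_x$. The Haar probability measure $\mathcal H$ is invariant under multiplication, so $\mathcal HK=\mathcal H$.

Let $D$ be the Riemannian distance on $SO(n)$ induced by the Hilbert–Schmidt inner product. The $L^2$ *transportation cost distance* and the corresponding *mixing time* are

$$W_{D,2}(\mu,\nu)\equiv\inf\{\mathbb E[D(X,Y)^2]^{1/2}: X\sim\mu,\ Y\sim\nu\},$$

$$\tau_{D,2}(\varepsilon)\equiv\inf\{t\ge0: W_{D,2}(\mu K^t,\mathcal H)\le\varepsilon\text{ for all probability measures }\mu\}.$$

For a weaker transportation distance, Diaconis and Saloff-Coste [3] showed that $O(n^4\ln n)$ steps suffice, and Pak and Sidenko [8] reduced this to $O(n^{2.5}\ln n)$. Our subject is the following result of Oliveira ([7], Theorem 1).

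THEOREM 1 (Main result). *For all $n\ge2$, all integers $t\ge0$ and all probability measures $\mu$ on $SO(n)$,*

$$W_{D,2}(\mu K^t,\mathcal H)\le\pi\sqrt n\,\Big(1-\frac1N\Big)^{t/2}.\tag{1}$$

*In particular, for $0<\varepsilon\le\pi\sqrt n$,*

$$\tau_{D,2}(\varepsilon)\le\Big\lceil n^2\ln\Big(\frac{\pi\sqrt n}{\varepsilon}\Big)\Big\rceil.$$

For larger $\varepsilon$, (1) shows that the mixing time is zero.

The proof in [7] has two stages. The first couples one step of the walk from two points at a small distance $r$, and shows by expansions in the tangent space that the mean squared distance becomes at most $(1-1/N)r^2+O(r^3)$. The second is a general theorem that turns such local estimates into global contraction on any Polish length space. It rests on a continuity argument along curves, on optimal couplings, and on a discrete approximation that uses the completeness of the Wasserstein space.

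We replace both stages with one formula. Below, $\dagger$ denotes transposition, $h_{ij}$ is the $(i,j)$ entry of a matrix $h$, and $\|\cdot\|$ is the Hilbert–Schmidt norm.

LEMMA 1. *Let $\gamma:[0,1]\to SO(n)$ be a $C^1$ curve and put $h(s)\equiv\gamma'(s)\gamma(s)^\dagger$. Choose $(i,j,\theta)$ as in one step of Kac's walk and define the random $C^1$ curve*

$$\tilde\gamma(s)\equiv R\Big(i,j,\ \theta+\int_0^s h_{ij}(u)\,du\Big)\gamma(s).\tag{2}$$

*Then, for each $s\in[0,1]$:*

(a) *$\tilde\gamma(s)$ has law $K_{\gamma(s)}$;*

(b) *$\mathbb E\|\tilde\gamma'(s)\|^2=(1-1/N)\,\|\gamma'(s)\|^2$.*

The output of the lemma is again a curve, so it can be iterated. We start with a curve whose endpoints have laws $\mu$ and $\mathcal H$, and we look at the distance between the endpoints only once, at time $t$.

Several ingredients come from earlier work. Shifting the uniform angle to cancel one tangent coordinate, and then averaging over the plane, is the idea behind Oliveira's local coupling. The initial bound $\pi\sqrt n$ is also his. Coupling along a path goes back to Bubley and Dyer [2], and whole $C^1$ curves of coupled processes were constructed for diffusions by Arnaudon, Coulibaly and Thalmaier [1]. In geometric language, (2) is the classical horizontal lift for the circle action $\theta\mapsto R(i,j,\theta)$. Our contribution is the observation that this lift integrates Oliveira's infinitesimal coupling exactly, so that the error terms and the second stage can be dropped.

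The later work known to us either quotes Oliveira's theorem or keeps its two stages. Pillai and Smith [9, 10] use the theorem as an input for total variation bounds. Pillai, Smith and Vaikuntanathan [11] treat the first $k$ columns of the walk by a local estimate followed by path coupling. A preprint of Jiang [5] gives an $O(n^2)$ bound at fixed accuracy for large $n$. It moves a whole block of angles by a measure-preserving flow, and requires lengthy resolvent estimates as well as a local-to-global argument.

Section 2 records some elementary facts about matrices. Section 3 proves Lemma 1 and Theorem 1, and then recovers the contraction estimate of [7]. Section 4 applies the argument to two related walks, and Section 5 contains some remarks.

**2. Preliminaries.**

2.1. *Curves and distances.* The norm $\|a\|=(\sum_{k,\ell}a_{k\ell}^2)^{1/2}$ does not change when $a$ is multiplied on either side by an orthogonal matrix. By definition, $D(x,y)$ is the infimum of the lengths $\int_0^1\|\gamma'(s)\|\,ds$ of piecewise $C^1$ curves in $SO(n)$ from $x$ to $y$. By Cauchy–Schwarz, every $C^1$ curve satisfies

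$$D(\gamma(0),\gamma(1))^2\le\int_0^1\|\gamma'(s)\|^2\,ds.\tag{3}$$

2.2. *Rotations and logarithms.* For $i<j$, let $A_{ij}$ be the matrix with $-1$ in position $(i,j)$, with $1$ in position $(j,i)$, and with zeros elsewhere. Then $R(i,j,\theta)=e^{\theta A_{ij}}$.

By the normal form for rotations, any $u\in SO(n)$ can be written as $e^L$ with

$$L=q\Big(\sum_{1\le k\le n/2}\phi_kA_{2k-1,2k}\Big)q^\dagger,\qquad q\text{ orthogonal},\quad|\phi_k|\le\pi.$$

This $L$ is antisymmetric, and $\|L\|^2=2\sum_k\phi_k^2\le\pi^2n$.

When $-1$ is not an eigenvalue of $u$, the matrix $L$ is the principal logarithm $\log u$, which depends continuously on $u$. The excluded matrices form an $\mathcal H$-null set, because $\det(\mathrm{id}+u)$ is a nonzero analytic function on the connected manifold $SO(n)$. Thus, if $U\sim\mathcal H$, then $\log U$ is an almost surely defined random antisymmetric matrix with $\|\log U\|\le\pi\sqrt n$.

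**3. Analysis of the walk.**

3.1. *One step.*

PROOF OF LEMMA 1. Write $\alpha(s)\equiv\int_0^sh_{ij}(u)\,du$. Given $(i,j)$, this is a deterministic number, so $\theta+\alpha(s)$ is uniform modulo $2\pi$. This proves (a).

For (b), differentiating $\gamma\gamma^\dagger=\mathrm{id}$ shows that $h$ is antisymmetric. Hence

$$\|\gamma'\|^2=\|h\|^2=\sum_{k<\ell}2h_{k\ell}^2.$$

Since $\gamma'=h\gamma$ and $\alpha'=h_{ij}$, the product rule gives

$$\tilde\gamma'=R(i,j,\theta+\alpha)\,(h_{ij}A_{ij}+h)\,\gamma.$$

The outer factors are orthogonal. The middle factor is $h$ with its $(i,j)$ and $(j,i)$ entries replaced by zero. Therefore

$$\|\tilde\gamma'\|^2=\|h\|^2-2h_{ij}^2,$$

and the average of the right-hand side over the $N$ pairs is $(1-1/N)\|h\|^2$. □

3.2. *The mixing time.*

PROOF OF THEOREM 1. Take independent $X\sim\mu$ and $U\sim\mathcal H$, and set

$$\gamma_0(s)\equiv e^{s\log U}X.$$

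This curve runs from $X\sim\mu$ to $UX\sim\mathcal H$ with speed $\|\log U\|\le\pi\sqrt n$. For each $t\ge0$, obtain $\gamma_{t+1}$ from $\gamma_t$ by (2), using a new independent triple $(i_t,j_t,\theta_t)$. These random curves are measurable, since (2) is continuous in $(\gamma,\theta)$ for the $C^1$ topology.

Apply Lemma 1 at each step, conditionally on the current curve. Part (a) shows that $\gamma_t(0)\sim\mu K^t$ and $\gamma_t(1)\sim\mathcal HK^t=\mathcal H$. By (3) and part (b),

$$W_{D,2}(\mu K^t,\mathcal H)^2\le\mathbb E[D(\gamma_t(0),\gamma_t(1))^2]\le\int_0^1\mathbb E\|\gamma_t'(s)\|^2\,ds\le\Big(1-\frac1N\Big)^t\pi^2n.$$

This is (1). Since $1-1/N\le e^{-2/n^2}$, the right-hand side of (1) is at most $\pi\sqrt n\,e^{-t/n^2}$, which is at most $\varepsilon$ once $t\ge n^2\ln(\pi\sqrt n/\varepsilon)$. □

3.3. *Contraction.* The proof of the main result is complete. In [7] it is deduced from the following estimate, which is Lemma 1 of that paper and also follows from (2).

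COROLLARY 1. *For all probability measures $\mu,\nu$ on $SO(n)$,*

$$W_{D,2}(\mu K,\nu K)\le\sqrt{1-1/N}\;W_{D,2}(\mu,\nu).$$

PROOF. Applying the same rotation to two points preserves their distance, so $\mu\mapsto\mu K$ is 1-Lipschitz for $W_{D,2}$. Both sides of the inequality are therefore continuous in $(\mu,\nu)$. As $SO(n)$ is compact, finitely supported measures are dense, and we may assume that $\mu$ and $\nu$ have finite support.

Let $(X,Y)$ be a coupling of $\mu$ and $\nu$. For each of its finitely many values $(x,y)$, fix a minimizing geodesic from $x$ to $y$ with constant speed $D(x,y)$. Apply Lemma 1 to the geodesic from $X$ to $Y$. The endpoints of the new curve couple $\mu K$ and $\nu K$, and by (3) their mean squared distance is at most $(1-1/N)\,\mathbb E[D(X,Y)^2]$. Now take the infimum over couplings. □

REMARK 1. If $\gamma(s)=e^{sh}x$ and $y=\gamma(1)$, the endpoints of (2) are $R(i,j,\theta)x$ and $R(i,j,\theta+h_{ij})y$. The local coupling in [7] has the same form, but takes for $h$ the antisymmetric part of $yx^\dagger-\mathrm{id}$. That matrix agrees with the logarithm of $yx^\dagger$ only approximately, and only when $y$ is close to $x$.

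**4. Two related random walks.** The same argument gives Theorems 4 and 5 of [7]. In each case we supply the replacement for Lemma 1, after which Section 3.2 applies as written. Throughout, $0<\varepsilon\le\pi\sqrt n$.

4.1. *Nonuniform angles.*

THEOREM 2. *Suppose the angles in Kac's walk have a density $\rho\ge\rho_{\min}>0$ on $[0,2\pi)$. Then*

$$\tau_{D,2}(\varepsilon)\le\Big\lceil\frac{n^2}{2\pi\rho_{\min}}\ln\Big(\frac{\pi\sqrt n}{\varepsilon}\Big)\Big\rceil.$$

PROOF. As in [7], split off the uniform part of $\rho$, which has mass $p\equiv2\pi\rho_{\min}\le1$. With probability $p$, use (2) with a uniform angle. Otherwise, draw $\theta$ from the density $(\rho-\rho_{\min})/(1-p)$ and multiply the whole curve by $R(i,j,\theta)$, which preserves its speed. Then (a) holds for the new kernel, and (b) holds with the factor $1-p/N\le e^{-2p/n^2}$. □

4.2. *Unitary matrices.* Let $G_{ij}\subset U(n)$ be the copy of $U(2)$ that acts on the span of $e_i,e_j$ and fixes the other basis vectors. Consider the walk that picks a uniform pair $i<j$ and multiplies on the left by a Haar distributed $V\in G_{ij}$. Define $D$, $\mathcal H$ and $\tau_{D,2}$ on $U(n)$ as before.

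THEOREM 3. *This walk satisfies $\tau_{D,2}(\varepsilon)\le\lceil n^2\ln(\pi\sqrt n/\varepsilon)\rceil$.*

PROOF. For a $C^1$ curve $\gamma$ in $U(n)$, the matrix $h\equiv\gamma'\gamma^*$ is anti-Hermitian. Let $b$ be obtained from $h$ by keeping the $2\times2$ block indexed by $\{i,j\}$ and setting all other entries to zero. Then $b(s)$ lies in the Lie algebra of $G_{ij}$, so the solution of the linear equation $g'=-gb$, $g(0)=\mathrm{id}$, stays in $G_{ij}$. Define

$$\tilde\gamma(s)\equiv Vg(s)\gamma(s).$$

Given $(i,j)$, the matrix $Vg(s)$ is Haar distributed in $G_{ij}$, which gives (a). Moreover, $\tilde\gamma'=Vg\,(h-b)\,\gamma$. Each entry of $h$ belongs to the chosen block with probability at least $1/N$, so (b) holds with "$\le$" in place of "$=$".

Finally, the principal logarithm of a Haar unitary matrix is almost surely defined, as in Section 2.2. Its norm is at most $\pi\sqrt n$, because its $n$ eigenvalues have modulus at most $\pi$. □

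**5. Final remarks.**

- The paper [7] also contains an $\Omega(n^2)$ lower bound, and its local-to-global theorem holds on general length spaces. We neither use nor reprove these results. Our argument relies on each step being an average over a subgroup of isometries.
- Part (b) of Lemma 1 is an identity, so the exponential rate in (1) is exactly the rate at which the mean squared speed of our curves decays. Removing the logarithm from the mixing time, as in [5], calls for further ideas.
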